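\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\title{The best constant in Pleijel's theorem\\ for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pleijel's theorem bounds the number of nodal domains of the $n$-th eigenfunction by $(\gamma(d)+o(1))\,n$. Charron, Helffer and Hoffmann-Ostenhof proved it for radial potentials of power type, and Charron and L\'ena for a class of non-radial ones. For a larger class of potentials, we replace $\gamma(d)$ by a strictly smaller constant $\kappa(d)$ coming from spectral minimal partitions. We prove that $\kappa(d)$ is optimal in every dimension $d\geq3$, both for this class and for the Dirichlet Laplacian in bounded domains, and that $\kappa(d)\geq\gamma(d)/600$. Some assumption on the potential is necessary: for $d\geq 3$ we construct a smooth potential $V\geq|x|^2$ with infinitely many Courant-sharp eigenvalues.
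\end{abstract}

\section{Introduction}
We study two questions about Pleijel's theorem for $H_V=-\Delta+V$ in $\R^d$, $d\geq2$: what is the best constant, and which potentials are allowed? All functions are real, and $\mu(u)$ is the number of nodal domains of $u$, that is, of components of $\{u\neq0\}$. Eigenvalues $\la_n$ are listed increasingly with multiplicity, and $\phi_n$ is an eigenfunction for $\la_n$. Courant's theorem \cite{Cou} states that $\mu(\phi_n)\leq n$. The eigenvalue is \emph{Courant-sharp} if equality holds for some $\phi_n$.

Let $B_d$ be the unit ball, $\omega_d=|B_d|$ and $w_d=(2\pi)^{-d}\omega_d$. We write $\la_1(D;V)$ for the Dirichlet ground state energy of $-\Delta+V$ in an open set $D$, and $\la_1(D)=\la_1(D;0)$.

\begin{theorem}[Pleijel \cite{Pl}, B\'erard--Meyer \cite{BeMe}]
For the Dirichlet Laplacian in a bounded domain,
\begin{equation}\label{pleijel}
\limsup_{n\to\infty}\frac{\mu(\phi_n)}{n}\leq\gamma(d):=\frac{1}{w_d\,\omega_d\,\la_1(B_d)^{d/2}}<1\,.
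\end{equation}
\end{theorem}

In particular only finitely many eigenvalues are Courant-sharp, which is the weak form of the theorem. Charron \cite{Cha} proved \eqref{pleijel} for the harmonic oscillator. Charron, Helffer and Hoffmann-Ostenhof \cite{CHH} proved it for $V=v(|x|)$ when $|v|$ and $v'$ are comparable at infinity to $r^m$ and $r^{m-1}$, with $m>1$ or $-2<m<0$. They allow a singularity $-r^{-s}$, $s<2$, at the origin. Charron and L\'ena \cite{CL} then treated non-radial potentials satisfying power bounds on $V$ and $\nabla V$. The constant is $\gamma(d)$ in all these works, as it is for the degenerate operators of \cite{FH}.

For planar domains, Bourgain \cite{Bo} and Steinerberger \cite{St} showed that $\gamma(2)$ is not optimal. Helffer and Hoffmann-Ostenhof \cite{HHO} explained that these arguments estimate a constant attached to minimal partitions, which we now define in any dimension. Let $M(\la)$ be the largest number of disjoint nonempty open sets $D\subset(0,1)^d$ with $\la_1(D)\leq\la$, and put
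\begin{equation}\label{kappa}
\kappa(d):=\sup_{\la>0}\frac{M(\la)}{w_d\,\la^{d/2}}\,.
\end{equation}
The supremum is also the limit as $\la\to\infty$. By the recent proof of the honeycomb conjecture \cite{Hon}, $\kappa(2)=4\pi/\la_1(\mathrm{Hexa}_1)\approx0.676$, where $\mathrm{Hexa}_1$ is the regular hexagon of area one. The resulting nodal bound for smooth planar domains is stated there. Our proofs do not use this result.

Nodal partitions are very special, so one could expect the true constant to be smaller than $\kappa(d)$. Polterovich \cite{Pol} conjectured the value $2/\pi$ for regular planar domains. Bobkov \cite{Bob} asked whether the constant $\rho(d)=2^d/(\omega_d\,d^{d/2})$ of irrational boxes is an upper bound for all domains in $\R^d$.

\medskip
We now describe our potentials. Throughout, we assume
\begin{equation}\label{standing}
V\in L^p_{loc}(\R^d)\ \text{ for some } p\in(d/2,\infty),\qquad E:=\liminf_{|x|\to\infty}V(x)\in(-\infty,+\infty]\,.
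\end{equation}
For a cube $Q$ of side $\ell_Q$ and a function $U$, let $U_Q$ be the mean of $U$ on $Q$, and set
\[
\|U\|_Q=\Big(\frac1{|Q|}\int_Q|U|^p\Big)^{1/p},\qquad \delta_Q(U)=\min\big\{\|U-U_Q\|_Q\,,\ \|U_+\|_Q\big\}\,.
\]
Define
\begin{equation}\label{WX}
W[U]=w_d\int U_+^{d/2}\,dx\,,\qquad X[U]=\inf\sum_Q\big(1+\ell_Q^2\,\delta_Q(U)\big)^{d/2},
\end{equation}
where the infimum is over finite nonempty families of disjoint open cubes outside which $U\leq0$ a.e. For $\la<E$, write $W(\la)=W[\la-V]$ and $X(\la)=X[\la-V]$.

\begin{definition}
$V$ is \emph{semiclassical} if $W(\la)/X(\la)\to\infty$ as $\la\uparrow E$.
\end{definition}

Roughly, most of the Weyl integral should come from cubes which are many wavelengths wide and on which $V$ is almost constant. Here are three concrete cases.

\begin{proposition}\label{cases}
A potential satisfying \eqref{standing} is semiclassical in each of the following cases.

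\noindent{\bf Case 1.} $V(x)=v(|x|)$ for large $|x|$, where $v$ is $C^1$ and $r^3v'(r)\to+\infty$.

\noindent{\bf Case 2.} For large $|x|$, $V$ is $C^1$ and $|\nabla V|\leq C|x|^c$ with $c>-3$. Moreover $\{V<\la\}\subset B(0,r_\la)$, where $r_\la\geq1$ and $r_\la^{d(1+c/3)}=o(W(\la))$ as $\la\uparrow E$.

\noindent{\bf Case 3.} $V$ is convex and tends to $+\infty$.
\end{proposition}

Case 1 contains all the potentials of \cite{CHH}, and also, for example, $\log r$ and $e^{r^2}$. Case 2 contains those of \cite{CL}. Indeed, suppose that $V\to+\infty$ with $C^{-1}|x|^a\leq V\leq C|x|^b$, or $V\to0$ with $-C|x|^{-a}\leq V\leq-C^{-1}|x|^{-b}$, at infinity. Taking $r_\la=C'|\la|^{\pm1/a}$, we see that Case 2 applies if, respectively,
\[
\frac1a-\frac1b+\frac{c}{3a}<\frac12\qquad\text{or}\qquad\frac1a-\frac1b+\frac{c}{3a}<-\frac12\,.
\]
The conditions of \cite{CL} are the same with $\frac1a-\frac1b\geq0$ multiplied by $d$.

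\begin{theorem}[Pleijel's theorem with the partition constant]\label{main}
Let $d\geq2$ and let $V$ be semiclassical. Then $H_V$ has infinitely many eigenvalues below $E$, and for any choice of associated eigenfunctions
\begin{equation}\label{mainineq}
\limsup_{n\to\infty}\frac{\mu(\phi_n)}{n}\leq\kappa(d)\,.
\end{equation}
The same inequality holds for the Dirichlet Laplacian in any bounded open set. Moreover,
\begin{equation}\label{compare}
\gamma(d)/600\leq\kappa(d)<\gamma(d)\,.
\end{equation}
\end{theorem}

Our main result is that, from dimension three on, nothing better is true.

\begin{theorem}[Optimality]\label{optimal}
Let $d\geq3$. Equality holds in \eqref{mainineq}, for every basis of eigenfunctions,
\begin{enumerate}
\item[(a)] for a semiclassical potential $V=|x|^2+P$, where $P\geq0$ is smooth and supported in a union of balls whose radii have an arbitrarily small sum;
\item[(b)] for the Dirichlet Laplacian in a bounded connected open set. This set can be obtained from any given one by removing a point and a sequence of disjoint closed balls converging to it.
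\end{enumerate}
\end{theorem}

So for $d\geq3$ Pleijel's constant $\gamma(d)$ is never optimal, but it is optimal up to a factor independent of $d$. Hexagonal prisms give $\kappa(d)\geq 2\pi^2\rho(d)/\la_1(\mathrm{Hexa}_1)$, and $\la_1(\mathrm{Hexa}_1)\approx18.59<2\pi^2$ (see \cite{HHO}). Hence Bobkov's question has a negative answer for every $d\geq3$ if no regularity is required of the boundary. The discrepancy is exponential in $d$, because $\gamma(d)^{1/d}\to2/e$ whereas $\rho(d)^{1/d}\to\sqrt{2/(\pi e)}$ (see \cite{Bob}).

Finally, one may hope that Pleijel's theorem, or at least its weak form, holds for every potential tending to $+\infty$. This is false.

\begin{theorem}[Failure for general potentials]\label{failure}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\geq2$. There are smooth radial potentials with $v'>0$ on $(0,\infty)$ and $\liminf r^3v'(r)>0$ of the following two kinds. For the first, $v\to0$ and there are infinitely many negative eigenvalues, all Courant-sharp. For the second, $v\to+\infty$ and $\limsup\mu(\phi_n)/n=1$ for a basis of eigenfunctions.
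\item[(b)] Let $d\geq3$. There is a smooth $V\geq|x|^2$ such that $H_V$ has infinitely many Courant-sharp eigenvalues.
\end{enumerate}
\end{theorem}

We do not determine the best constant for $d=2$, nor within the radial class, nor for smooth domains. In particular Polterovich's conjecture is not settled here.

Section \ref{s2} outlines the proofs. Section \ref{s3} contains general facts and the proof of \eqref{compare}. Weyl's formula and Proposition \ref{cases} are treated in Section \ref{s4}. Theorems \ref{main}, \ref{optimal} and \ref{failure} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{About the proofs}\label{s2}
In \cite{CHH}, the nodal domains crossing a sphere are counted by algebraic geometry, and in \cite{CL} a partition of unity is used. We apply Neumann bracketing to each nodal domain instead. This assigns the domain to a cube, where we compare with \eqref{kappa}. To handle the boundary of the cube, we sort the domains by their mass near it, an idea of L\'ena \cite{Le}. The error in the potential is controlled by the subdivision method of Birman and Solomyak \cite{BiSo}.

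For the optimality, we take an almost optimal partition and solve the equation separately in each cell, with a change of sign inside the cell. Runge approximation \cite{Lax,Mal} glues these solutions together, at the price of point sources placed in a small distant ball. Prescribing nodal sets in this way goes back to Enciso and Peralta-Salas \cite{EP}. The difficulty is to remove the sources, whose number and size are not controlled, without increasing the label of the eigenvalue. We do this by adding a \emph{nonnegative} potential. The sources of each sign are wired by segments to a single ball of about the size of a wavelength. We need $d\geq3$ here: segments then have zero capacity, and the two sets of wires can avoid each other.

Theorem \ref{failure}(b) uses the same construction. We view $n-\mu(\phi_n)$ as the index of a quadratic form under linear constraints, in the spirit of \cite{BKS,CJM}, and prescribe nodal hypersurfaces for which the constraints leave no negative direction.

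\section{On Schr\"odinger operators and on the partition constant}\label{s3}
\subsection{General facts}
Under \eqref{standing}, $H_V$ is defined by its quadratic form on $H^1(\R^d)\cap L^2(V_+dx)$. Its spectrum below $E$ is discrete, and its eigenfunctions are continuous. We write $N(\la)$ for the number of eigenvalues smaller than $\la$, and
\[
q_\la(f,g)=\int\nabla f\cdot\nabla g+(V-\la)fg\,.
\]
Let $u$ be an eigenfunction with eigenvalue $\la$ and $D$ a nodal domain. Then $u_D:=u1_D$ belongs to $H^1_0(D)$, as one sees by letting $t\downarrow0$ in $(|u|-t)_+1_D$. Testing the equation with $u_D$ gives
\begin{equation}\label{isotropic}
q_\la(u_D,u_{D'})=0\quad\text{for all nodal domains }D,D'\text{, equal or not.}
\end{equation}
The same is true for the Dirichlet Laplacian in a bounded open set.

The Faber--Krahn inequality gives $\kappa(d)\leq\gamma(d)$. The function $M$ is nondecreasing, and subdividing the cube gives $M(n^2\la)\geq n^dM(\la)$. It follows that
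\begin{equation}\label{limit}
M(\la)\sim\kappa(d)\,w_d\,\la^{d/2}\qquad(\la\to\infty)\,.
\end{equation}

\subsection{The upper bound in \eqref{compare}}
We follow the idea of \cite{Bo,St}. By \cite{BDPV}, there is $c_d>0$ such that, for open sets of finite volume,
\[
|D|^{2/d}\la_1(D)\geq\omega_d^{2/d}\la_1(B_d)\big(1+c_d\,\mathcal A(D)^2\big)\,,
\]
where $\mathcal A(D)$ is the infimum of $|D\triangle B|/|D|$ over balls with $|B|=|D|$.

Suppose that $\kappa(d)=\gamma(d)$. Let $r$ be the radius and $\mathsf v$ the volume of a ball with ground state energy $\la$. Then $M(\la)\mathsf v\to1$ as $\la\to\infty$. Each of the $M(\la)$ sets has volume at least $\mathsf v$. So, for fixed $\eps>0$, all but $o(M(\la))$ of them have volume at most $(1+\eps)\mathsf v$. For each such $D$ there is a ball $B$ of radius $r$ with $|B\setminus D|\leq C\sqrt\eps\,\mathsf v$. Two of these balls overlap in volume at most $2C\sqrt\eps\,\mathsf v$. Hence the concentric balls of radius $(1-\eps')r$ are disjoint, where $\eps'\to0$ with $\eps$. They lie within $2r$ of the unit cube. We obtain packings of congruent balls with density arbitrarily close to $1$, which is impossible for $d\geq2$ \cite{Ro}. \qed

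\subsection{The lower bound in \eqref{compare}}
We use the Voronoi cells of random points. Let $f$ be the positive ground state of $B(0,R)$, with $\|f\|_2=1$ and eigenvalue $\Lambda=\la_1(B_d)/R^2$. The function $\varphi(r)=r^{(d-1)/2}f(r)$ vanishes at $0$ and $R$ and satisfies
\[
\varphi''=\Big(\frac{(d-1)(d-3)}{4r^2}-\Lambda\Big)\varphi\,.
\]
So it is convex and increasing on an initial interval, possibly empty, and concave afterwards. Therefore $\varphi(r)\leq|\varphi'(R)|(R-r)$. Rellich's identity reads $|\mathbb S^{d-1}|\,R\,\varphi'(R)^2=2\Lambda$. With $\tau(x)=d(1-|x|/R)$, we deduce
\begin{equation}\label{layer}
\int f^2e^{-\tau}\,dx\leq|\mathbb S^{d-1}|\,\varphi'(R)^2\int_0^\infty t^2e^{-dt/R}\,dt=\frac{4\Lambda R^2}{d^3}\,.
\end{equation}

Choose $n$ independent uniform points in the unit cube, and define $R$ by $n\omega_dR^d=1/(64e)$. Condition on one of the points and take it as the origin. Let $\varrho(x)$ be the distance from $x$ to the other points, and put
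\[
h(x)=\min\Big\{1,\ \frac dR\big(\varrho(x)-|x|\big)_+\Big\}\,.
\]
Then $fh\in H_0^1(D)$, where $D$ is the intersection of $B(0,R)$ with the open Voronoi cell of the point. We have $|\nabla h|\leq2d/R$, and $\nabla h=0$ a.e.\ on $\{h=1\}$. Moreover
\[
\mathbb P\big(h(x)<1\big)\leq n\omega_d(|x|+R/d)^d\leq e^{-\tau(x)}/64\,.
\]
Since $\int|\nabla(fh)|^2-\Lambda(fh)^2=\int f^2|\nabla h|^2$, \eqref{layer} gives
\[
\mathbb E\int\big(|\nabla(fh)|^2-\Lambda(fh)^2\big)\leq\frac{\Lambda}{4d}\,,\qquad\mathbb E\Big(1-\int(fh)^2\Big)\leq\frac1{64}\,.
\]
Both random variables are nonnegative. By Markov's inequality, with probability at least $1/2$ they are at most $\Lambda/d$ and $1/16$ respectively, and then $\la_1(D)\leq\Lambda(1+\frac{16}{15d})$. Thus some configuration yields $n/2$ disjoint sets with this bound, inside a cube of side $1+2R$. Letting $n\to\infty$, we find
\[
\kappa(d)\geq\frac{1}{128e}\Big(1+\frac{16}{15d}\Big)^{-d/2}\gamma(d)\geq\frac{\gamma(d)}{128\,e^{23/15}}\geq\frac{\gamma(d)}{600}\,.\eqno\square
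\]

\section{Weyl's formula}\label{s4}
\subsection{Preliminaries}
In this section and the next, $0<\eps<1/2$, and $C_\eps$ depends only on $\eps$, $d$ and $p$.

\begin{lemma}[after Birman--Solomyak]\label{BS}
Let $Q$ be a cube and $0\leq R\in L^p(Q)$. There is a subspace of $H^1(Q)$, of codimension at most $C_\eps(1+\ell_Q^2\|R\|_Q)^{d/2}$, whose nonzero elements satisfy $\int_QRf^2<\eps\int_Q|\nabla f|^2$.
\end{lemma}
\begin{proof}
By scaling, take $\ell_Q=1$. If $f$ has mean zero on a subcube $Q'$ of side $s$, the H\"older and Poincar\'e--Sobolev inequalities give
\[
\int_{Q'}Rf^2\leq C_0\,s^{2-d/p}\|R\|_{L^p(Q')}\int_{Q'}|\nabla f|^2\,.
\]
Starting from $Q$, subdivide a cube dyadically whenever $C_0s^{2-d/p}\|R\|_{L^p(Q')}>\eps/2$. The number of subdivided cubes of side $2^{-k}$ is at most $\min\{2^{kd},C_\eps2^{-k(2p-d)}\|R\|_Q^p\}$. Splitting the sum over $k$ at $4^k=1+\|R\|_Q$, we see that the process ends with at most $C_\eps(1+\|R\|_Q)^{d/2}$ cubes. Take the functions with mean zero on each of them.
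\end{proof}

Let $U\in L^p_{loc}$ be nonpositive outside a bounded set. Fix a family of cubes for which the sum in \eqref{WX} is at most $2X[U]$. On each cube put
\[
(a_Q,R_Q)=\big((U_Q)_+\,,\,|U-U_Q|\big)\quad\text{or}\quad(a_Q,R_Q)=(0,U_+)\,,
\]
according to which term realizes $\delta_Q(U)$. Then $\|R_Q\|_Q=\delta_Q(U)$, and on $Q$
\begin{equation}\label{aR}
|U_+-a_Q|\leq R_Q\,,\qquad U\geq a_Q-R_Q\ \text{ if }a_Q>0\,.
\end{equation}
We have $\int_QR_Q^{d/2}\leq(\ell_Q^2\delta_Q(U))^{d/2}$, and $|s^{d/2}-t^{d/2}|\leq\eps t^{d/2}+C_\eps|s-t|^{d/2}$ for $s,t\geq0$. Hence
\begin{equation}\label{riemann}
\Big|\,w_d\sum_Qa_Q^{d/2}|Q|-W[U]\,\Big|\leq\eps W[U]+C_\eps X[U]\,.
\end{equation}

\subsection{A lower bound for the counting function}
\begin{proposition}\label{weyl}
For $\la<E$, we have $N(\la)\geq(1-\eps)W(\la)-C_\eps X(\la)$.
\end{proposition}
\begin{proof}
Take $U=\la-V$ and a cube with $a_Q>0$. The Dirichlet eigenfunctions of $-\Delta$ in $Q$ with eigenvalue at most $a_Q/(1+\eps)$ span a space of dimension at least $(1-C\eps)w_da_Q^{d/2}|Q|-C_\eps$. Intersect it with the subspace of Lemma \ref{BS} for $R_Q$. By \eqref{aR}, a nonzero $f$ in the intersection satisfies
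\[
q_\la(f,f)<(1+\eps)\int|\nabla f|^2-a_Q\int f^2\leq0\,.
\]
Sum over the cubes, apply the minimax principle and \eqref{riemann}, and rename $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{cases}}
We will use the inequality $\delta_Q(U)\leq\osc_QU_+$. To see it, use the first term in the minimum if $U>0$ on $Q$, and the second otherwise.

In Cases 1 and 2 we start with a large fixed cube $Q_0=(-2^{k_0},2^{k_0})^d$. Its contribution to $X(\la)$ is bounded, since $\delta_{Q_0}(\la-V)\leq\|V-V_{Q_0}\|_{Q_0}$. For $k\geq k_0$ with $2^k\leq r_\la$, we tile the shell $\{2^k<\max_i|x_i|<2^{k+1}\}$ by $O(n_k^d)$ cubes of side $2^k/n_k$, where $n_k$ is an integer to be chosen.

\medskip\noindent{\bf Case 1.}
Choose $k_0$ so that $V$ is radial and $v'>0$ for $r\geq2^{k_0-1}$. Let $r_\la$ be the large solution of $v(r_\la)=\la$, so that $r_\la\to\infty$. Put $g=(\la-v)_+$ and $b_k=(4^kg(2^k))^{d/2}$, and take $n_k=n$ for all $k$. A sphere meets at most $Cn^{d-1}$ cubes of a given shell. Integrating over the levels of the monotone function $g$, we get $\sum\osc_Qg\leq Cn^{d-1}g(2^k)$ in the $k$-th shell. As $\osc_Qg\leq g(2^k)$ there and $d\geq2$,
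\[
X(\la)\leq C+C\sum_k\big(n^d+b_k/n\big)\,.
\]
Integration over $2^{k-1}<|x|<2^k$ gives $W(\la)\geq c\sum_kb_k$. For every shell except the last,
\[
b_k^{2/d}\geq4^k\big(v(2^{k+1})-v(2^k)\big)\,,
\]
and the right side tends to infinity with $k$ because $r^3v'\to\infty$. So the number of shells is $o(W(\la))$, and $\limsup X/W\leq C/n$. Let $n\to\infty$.

\medskip\noindent{\bf Case 2.}
Take $n_k=\lceil2^{k(1+c/3)}\rceil$. Then $\ell_Q^2\osc_QV\leq C\ell_Q^3\,2^{kc}\leq C$. Hence $X(\la)\leq Cr_\la^{d(1+c/3)}$.

\medskip\noindent{\bf Case 3.}
We may assume $V(0)=\min V=0$. Let $K=\{V<\la\}$, which contains $B_d$ for large $\la$. Since $V\leq\la/2$ on $K/2$, we have $W(\la)\geq c\la^{d/2}|K|$. Fix a small $\eta>0$ and use the cubes of a grid of diameter $\eta^2$ which meet $K$. Their number is $O(|K|)=o(W(\la))$. Those meeting $(1-2\eta)K$ lie in $(1-\eta)K$, where $V$ is $\la/\eta$-Lipschitz by convexity; for them $\delta_Q\leq\eta\la$. The others lie in $(1+\eta)K\setminus(1-2\eta)K$, which has volume at most $C\eta|K|$; for them $\delta_Q\leq\la$. Thus $\limsup X/W\leq C\eta$. \qed

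\section{Counting nodal domains}\label{s5}
In this section $D_1,\dots,D_m$ are disjoint open subsets of $\R^d$, and $f_j\in H^1_0(D_j)$.

\subsection{Counting in one cube}
\begin{lemma}\label{onecube}
Let $Q$ be a cube and $a\geq0$. If $f_j|_Q\neq0$ and $\int_Q|\nabla f_j|^2\leq a\int_Qf_j^2$ for every $j$, then
\[
m\leq(\kappa(d)+\eps)\,w_d\,a^{d/2}|Q|+C_\eps\,.
\]
\end{lemma}
\begin{proof}
Take $Q=(0,1)^d$. Fix $\eta\in(0,1)$ and an integer $n\geq3$. Cut $Q$ into cubes of side $1/n$, and let $\Sigma$ be the union of the at most $2dn^{d-1}$ of them which touch $\partial Q$. Choose $\chi\in C_0^\infty(Q)$ with $0\leq\chi\leq1$, $\chi=1$ on $Q\setminus\Sigma$ and $|\nabla\chi|\leq Cn$.

If $\int_\Sigma f_j^2\leq\eta\int_Qf_j^2$, the test function $\chi f_j$ gives $\la_1(D_j\cap Q)\leq(\sqrt a+Cn)^2/(1-\eta)$. The number of such $j$ is bounded by \eqref{kappa}.

Otherwise $\int_\Sigma|\nabla f_j|^2\leq(a/\eta)\int_\Sigma f_j^2$. So on one of the small cubes, $f_j$ is nonzero and has Rayleigh quotient at most $a/\eta$. The $f_j$ are disjointly supported. Hence the number of $j$ attached to a given small cube is at most the number of its Neumann eigenvalues not exceeding $a/\eta$. Altogether,
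\[
m\leq\kappa(d)\,w_d\,\frac{(\sqrt a+Cn)^d}{(1-\eta)^{d/2}}+2dn^{d-1}\Big(1+\frac{\sqrt{a/\eta}}{\pi n}\Big)^d.
\]
The coefficient of $a^{d/2}$ in the last term is $O(\eta^{-d/2}/n)$. It remains to choose $\eta$ small and then $n$ large.
\end{proof}

\subsection{Summing over the cubes}
\begin{proposition}\label{count}
Let $U\in L^p_{loc}$ be nonpositive outside a bounded set. If $f_j\neq0$ and $\int|\nabla f_j|^2\leq\int Uf_j^2$ for every $j$, then
\[
m\leq(\kappa(d)+\eps)\,W[U]+C_\eps X[U]\,.
\]
\end{proposition}
\begin{proof}
We use the cubes of Section \ref{s4}. Outside them $U\leq0$. So $f_j$ cannot vanish on all the cubes, and $\sum_Q\int_Q(|\nabla f_j|^2-Uf_j^2)\leq0$. By \eqref{aR}, there is a cube with $f_j|_Q\neq0$ and $\int_Q|\nabla f_j|^2\leq\int_Q(a_Q+R_Q)f_j^2$. At least one of the inequalities
\[
(1-\eps)\int_Q|\nabla f_j|^2\leq a_Q\int_Qf_j^2\,,\qquad\eps\int_Q|\nabla f_j|^2\leq\int_QR_Qf_j^2
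\]
then holds. For fixed $Q$, Lemma \ref{onecube} counts the $j$ satisfying the first. The second inequality extends to the span of the $f_j|_Q$ satisfying it, so their number is at most the codimension in Lemma \ref{BS}. Sum over $Q$, use \eqref{riemann}, and rename $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $X\geq1$, a semiclassical potential has $W(\la)\to\infty$. Proposition \ref{weyl} gives $N(\la)\geq(1-o(1))W(\la)$. So there are infinitely many eigenvalues below $E$, they tend to $E$, and $n>N(\la_n)\geq(1-o(1))W(\la_n)$. By \eqref{isotropic} and Proposition \ref{count}, $\mu(\phi_n)\leq(\kappa(d)+o(1))W(\la_n)$. This proves \eqref{mainineq}.

For a bounded open set $\Omega$, take $U=\la1_\Omega$. The averages of $1_\Omega$ over the cubes of a grid converge to $1_\Omega$ in $L^p$ as the mesh tends to zero. Using fixed fine grids, we get $X[\la1_\Omega]=o(\la^{d/2})$. Proposition \ref{count} and Weyl's law $N(\la)\sim w_d|\Omega|\la^{d/2}$ give \eqref{mainineq}. The bounds \eqref{compare} were proved in Section \ref{s3}. \qed

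\section{Optimality of the constant}\label{s6}
Here $d\geq3$. In the first two subsections, $\Omega\subset\R^d$ is open and connected, $V\geq0$ is smooth in $\Omega$, and the Dirichlet realization $H$ of $-\Delta+V$ has compact resolvent. For compact $K$ we write $\|u\|_{C^1(K)}=\max_K(|u|+|\nabla u|)$. Given $\la$, a \emph{room} is an open ball $B\Subset\Omega$ with $\la_1(B;V)<\la$.

\subsection{Turning a local solution into an eigenfunction}
\begin{proposition}\label{realize}
Let $\la\notin\sigma(H)$, let $K\subset\Omega$ be compact, and let $u_*$ solve $(H-\la)u_*=0$ near $K$. Let $A_0,\dots,A_m$ be open balls with disjoint closures in $\Omega\setminus K$. Assume that every component of $\Omega\setminus K$ contains one of them, and that each $A_i$ contains two rooms $B_i^\pm\Subset A_i$ with disjoint closures.

Then for every $\delta>0$ there is $P\in C_0^\infty(\bigcup A_i)$, $P\geq0$, such that $\la$ is a simple eigenvalue of $H+P$, with an eigenfunction $u$ satisfying
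\begin{equation}\label{goal}
\|u-u_*\|_{C^1(K)}<\delta\,,\qquad\pm u>0\ \text{ on }\overline{B_i^\pm}\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $G=(H-\la)^{-1}$. Its kernel $G(x,y)$ is symmetric and smooth off the diagonal. Locally uniformly, $|x-y|^{d-2}G(x,y)$ tends to a positive constant as $x-y\to0$. In particular $G(x,y)$ is bounded below on compact subsets of $\Omega\times\Omega$.

\smallskip\noindent\emph{Step 1: point sources.}
A thin enough shell around $\partial B_i^\pm$ carries a positive solution of the equation. So we can extend $u_*$ smoothly to a neighborhood of $K'=K\cup\bigcup\overline{B_i^\pm}$ in such a way that $\pm u_*>0$ on $\overline{B_i^\pm}$ and $g_0:=(H-\la)u_*$ is compactly supported in the rooms. Then $z=u_*-Gg_0$ solves $(H-\la)z=0$ near $K'$.

We claim that $z$ is a limit in $C^1(K')$ of finite sums $\sum c_jG(\cdot,y_j)$, with distinct $y_j\in\bigcup A_i\setminus K'$. Let $\nu$ be a continuous functional on $C^1(K')$ annihilating these sums, viewed as a distribution supported in $K'$. Then $\psi=G\nu$ solves $(H-\la)\psi=\nu$ and vanishes in $\bigcup A_i\setminus K'$. This set meets every component of $\Omega\setminus K'$. By unique continuation $\psi$ is supported in $K'$, and so $\langle\nu,z\rangle=\langle\psi,(H-\la)z\rangle=0$. The claim follows from the Hahn--Banach theorem. Hence some
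\[
u_0=Gg_0+\sum c_jG(\cdot,y_j)\,,\qquad c_j\neq0\,,
\]
satisfies \eqref{goal}.

\smallskip\noindent\emph{Step 2: wiring.}
Since $d\geq3$, there are two disjoint connected finite unions of segments $T_i^\pm\subset A_i$ with the following properties: $T_i^\pm$ contains all the $y_j\in A_i$ with $\pm c_j>0$, it meets $B_i^\pm$, and it avoids $\overline{B_i^\mp}$. Put
\[
u_1=u_0+\tau\sum_{i,\pm}\pm\int_{T_i^\pm}G(\cdot,y)\,ds(y)\,,\qquad\tau>0\,.
\]
The integral over $T_i^\pm$ is locally bounded below and smooth away from $T_i^\pm$. It tends to $+\infty$ at each point of $T_i^\pm$, because $\int_0^1s^{2-d}ds=\infty$. So for small $\tau$, $u_1$ satisfies \eqref{goal} and $\pm u_1\to+\infty$ at $T_i^\pm$.

Choose $\chi_i^\pm\in C_0^\infty(A_i)$ with values in $[0,1]$, equal to $1$ near $T_i^\pm$, and with a connected support on which $\pm u_1>0$. Set
\[
u_2=\Big(1-\sum_{i,\pm}\chi_i^\pm\Big)u_1+\sum_i(\chi_i^+-\chi_i^-)\,.
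\]
This function is smooth and satisfies \eqref{goal}. We have $u_2=Gg$, where $g$ is smooth and supported in the union of the connected compact sets
\[
L_i^\pm=\overline{B_i^\pm}\cup\supp\chi_i^\pm\ \subset\ O_i^\pm:=A_i\cap\{\pm u_2>0\}\,.
\]

\smallskip\noindent\emph{Step 3: absorbing the sources.}
Choose a smooth connected open set $D$ with $L_i^\pm\subset D\Subset O_i^\pm$. It contains a room, so $\la':=\la_1(D;V)<\la$. Its positive ground state $\varphi$, extended by zero, satisfies $(-\Delta+V-\la')\varphi\leq0$ in the sense of distributions. Convolve $\varphi$ with a nonnegative mollifier of small support. As $V$ is continuous, we obtain $h_i^\pm\in C_0^\infty(O_i^\pm)$ and $\eta>0$ with
\[
h_i^\pm\geq0\,,\qquad h_i^\pm>0\ \text{ on }L_i^\pm\,,\qquad(H-\la)h_i^\pm\leq-\eta h_i^\pm\,.
\]
Let $h=\sum_i(h_i^+-h_i^-)$ and $u^t=u_2+th$. The function $(H-\la)u^t$ is compactly supported in $\bigcup O_i^\pm$. If $t$ is larger than some $t_0>0$, then on $O_i^\pm$
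\[
\pm u^t>0\,,\qquad\pm(H-\la)u^t\leq\pm g-t\eta h_i^\pm\leq0\,.
\]
Define $P_t=-(H-\la)u^t/u^t$ on $\bigcup O_i^\pm$, and $P_t=0$ elsewhere. Then $P_t\in C_0^\infty(\bigcup A_i)$ is nonnegative, $(H+P_t-\la)u^t=0$, and $u^t$ satisfies \eqref{goal}.

\smallskip\noindent\emph{Step 4: simplicity.}
The map $t\mapsto P_t\in L^\infty$ is analytic for $t>t_0$. Differentiating the equation gives $\dot P_t\,u^t=-(H+P_t-\la)h$. Let $\phi\in\ker(H+P_t-\la)$, and put $\zeta=\phi/u^t$ on $\bigcup O_i^\pm$. Then $\operatorname{div}((u^t)^2\nabla\zeta)=0$, so $(H+P_t-\la)(u^t\zeta^2)=-2u^t|\nabla\zeta|^2$. Integrating by parts,
\[
\int\dot P_t\,\phi^2=2\int h\,u^t\,|\nabla\zeta|^2\geq0\,.
\]
By unique continuation, equality holds only if $\phi$ is a multiple of $u^t$. By first order perturbation theory \cite[Ch.~VII]{Ka}, all but one of the eigenvalue branches passing through $\la$ at $t$ have a positive derivative. So $\la$ is a simple eigenvalue of $H+P_{t'}$ for $t'$ slightly larger than $t$.
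\end{proof}

\subsection{Local solutions attached to a partition}
\begin{lemma}\label{cells}
Let $D_1,\dots,D_m\subset\Omega$ be disjoint open sets with $\la_1(D_j;V)\leq\Lambda$. There exist $\la\in(\Lambda,\Lambda+1)\setminus\sigma(H)$, compact sets $K_j\subset D_j$, and a solution of $(H-\la)u_*=0$ near $K=\bigcup K_j$, such that $\Omega\setminus K$ is connected, $u_*<0$ on each $\partial K_j$, and $u_*>0$ at some point of each $K_j$.
\end{lemma}
\begin{proof}
We shrink the $D_j$ several times, always keeping $\la_1(D_j;V)<\Lambda+\frac12$. First make them smooth, with disjoint compact closures in $\Omega$. Then $F=\Omega\setminus\bigcup D_j$ has finitely many components. Add finitely many segments to $F$ to make it connected, and delete them from the $D_j$. Segments have zero capacity, so the ground state energies do not change.

Next choose smooth sets $D_j'\Subset D_j$ with $\la_1(D_j';V)<\Lambda+\frac12$. Let $O$ be the component of $\Omega\setminus\bigcup\overline{D_j'}$ containing $F$. The sets $D_j''=D_j\setminus\overline O$ are smooth, $D_j'\subset D_j''\Subset D_j$, and $\Omega\setminus\bigcup\overline{D_j''}=O$ is connected.

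Pick $\la\in(\Lambda+\frac12,\Lambda+1)$ outside $\sigma(H)$ and outside the Dirichlet spectra of the $D_j''$. Solve $(H-\la)u_*=0$ in $D_j''$ with $u_*=-1$ on the boundary. If $\varphi\geq0$ is a ground state of $D_j''$, Green's formula gives
\[
\big(\la-\la_1(D_j'';V)\big)\int u_*\varphi=\int_{\partial D_j''}|\partial_\nu\varphi|>0\,.
\]
So $u_*$ is positive somewhere in $D_j''$. Let $K_j$ be $D_j''$ with a thin collar of its boundary removed.
\end{proof}

Any continuous function close enough to $u_*$ on $K$ has a nodal domain inside each $K_j$, hence at least $m$ nodal domains.

\subsection{Proof of Theorem \ref{optimal}(a)}
The potential is built in infinitely many steps. The next lemma protects each step from the later ones.

\begin{lemma}\label{stable}
Let $V\geq|x|^2$ be smooth, and let $\la_n$ be a simple eigenvalue of $H_V$ with eigenfunction $u$. Given a compact set $L$ and $\delta>0$, there is $R$ with the following property. If $V'\geq V$ is smooth and equals $V$ on $B(0,R)$, then the $n$-th eigenvalue of $H_{V'}$ is simple, lies within $\delta$ of $\la_n$, and has an eigenfunction within $\delta$ of $u$ in $C^1(L)$.
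\end{lemma}
\begin{proof}
The $j$-th eigenvalue of $H_{V'}$ lies between that of $H_V$ and that of the Dirichlet problem for $H_V$ in $B(0,R)$. The latter tends to the former as $R\to\infty$. The normalized $n$-th eigenfunctions of $H_{V'}$ are bounded in the form domain of $H_V$, hence relatively compact in $L^2$. Every limit as $R\to\infty$ is a normalized eigenfunction of $H_V$ for $\la_n$. Elliptic regularity gives convergence in $C^1(L)$.
\end{proof}

Fix $\eps>0$, and start with $V_0=|x|^2$ and $R_0=1$. Suppose that $V_{k-1}\geq|x|^2$ is smooth and equals $|x|^2$ outside a compact set, and that $R_{k-1}$ is given. Choose a ball $A^k$ of radius $2^{-k}\eps$ outside $B(0,R_{k-1}+2^k)$. Let
\[
W_0(\Lambda)=w_d\int(\Lambda-|x|^2)_+^{d/2}\,dx=W_0(1)\,\Lambda^d
\]
be the Weyl term of the harmonic oscillator.

Take finitely many disjoint closed cubes $Q\subset B_d\setminus\{0\}$ such that, with $\alpha_Q=\min_Q(1-|y|^2)$,
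\[
w_d\sum\alpha_Q^{d/2}|Q|>(1-1/k)\,W_0(1)\,.
\]
For large $\Lambda$, the dilated cubes $\sqrt\Lambda\,Q$ avoid $\overline{A^k}$, and on them $V_{k-1}=|x|^2\leq\Lambda(1-\alpha_Q)$. Apply \eqref{limit} in each dilated cube at energy $\alpha_Q\Lambda$. This gives
\[
m_k\geq(1-1/k)\,\kappa(d)\,W_0(\Lambda)
\]
disjoint open sets with $\la_1(D_j;V_{k-1})\leq\Lambda$. For large $\Lambda$, we also have $m_k\geq k$, and $A^k$ contains two rooms with disjoint closures.

Lemma \ref{cells} and Proposition \ref{realize} provide $P_k\geq0$ in $C_0^\infty(A^k)$ such that $V_k=V_{k-1}+P_k$ has a simple eigenvalue below $\Lambda+1$, whose eigenfunction has a nodal domain in each $K_j$. Let $n_k$ be its label. Since $V_k\geq|x|^2$, $n_k$ is at most the number of eigenvalues of the harmonic oscillator below $\Lambda+1$. So $n_k\leq(1+1/k)W_0(\Lambda)$ for large $\Lambda$. By Lemma \ref{stable}, there is $R_k>R_{k-1}$ with $A^k\subset B(0,R_k)$ such that the following remains true for every smooth $V'\geq V_k$ equal to $V_k$ on $B(0,R_k)$: the $n_k$-th eigenvalue is simple, and its eigenfunction has at least $m_k$ nodal domains.

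This applies, for every $k$, to the smooth potential $V=|x|^2+\sum P_k$. As $n_k\geq m_k\to\infty$ by Courant's theorem, we get $\limsup\mu(\phi_n)/n\geq\kappa(d)$.

It remains to check that $V$ is semiclassical. Cover $B(0,\sqrt\la)$ by $O(\la^{d/2})$ unit cubes. Only $O(\log\la)$ of them meet some $A^k$, and for these $\delta_Q\leq\la$. For the others $\delta_Q\leq C\sqrt\la$. Hence $X(\la)=O(\la^{3d/4})$, while $W(\la)\sim W_0(1)\la^d$. \qed

\subsection{Proof of Theorem \ref{optimal}(b)}
We replace the potential by small holes, using the following special case of a theorem of Dal Maso and Malusa \cite{DM}. Let $\Omega$ be bounded and open, and $0\leq P\in C_0^\infty(\Omega)$. There are open sets $\Omega^h$, each obtained from $\Omega$ by removing finitely many disjoint closed balls lying within distance $o(1)$ of $\supp P$, such that for every $f\in L^2(\Omega)$
\[
(-\Delta_{\Omega^h})^{-1}f\rightharpoonup(-\Delta_\Omega+P)^{-1}f\quad\text{in }H_0^1(\Omega)\,.
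\]
Here the boundary conditions are Dirichlet and functions are extended by zero. By Rellich's theorem, these self-adjoint resolvents converge in norm on $L^2(\Omega)$. So the eigenvalues converge. The eigenfunctions of simple eigenvalues converge in $L^2$, and locally uniformly in $\Omega\setminus\supp P$.

Let $\Omega_0$ be bounded, open and connected, let $x_0\in\Omega_0$, and fix $r_0>0$. Suppose that $\Omega_{k-1}\ni x_0$ and $r_{k-1}$ are constructed. Choose a ball
\[
A^k\Subset\big(\Omega_{k-1}\cap B(x_0,r_{k-1})\big)\setminus\{x_0\}\,,\qquad|A^k|<|\Omega_{k-1}|/k\,.
\]
Choose finitely many disjoint cubes in $\Omega_{k-1}\setminus\overline{A^k}$ of total volume larger than $(1-1/k)|\Omega_{k-1}|$. For large $\Lambda$, by \eqref{limit}, they contain
\[
m_k\geq\max\big\{k,\ (1-1/k)\,\kappa(d)\,w_d\,|\Omega_{k-1}|\,\Lambda^{d/2}\big\}
\]
disjoint open sets with $\la_1(D_j)\leq\Lambda$.

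Apply Lemma \ref{cells} and Proposition \ref{realize} in $\Omega_{k-1}$ with $V=0$, and then the theorem just quoted. We obtain a connected set $\Omega_k$, equal to $\Omega_{k-1}$ minus finitely many closed balls in $A^k$. It has a simple eigenvalue below $\Lambda+1$ whose eigenfunction has a nodal domain in each $K_j$. By domain monotonicity and Weyl's law in $\Omega_{k-1}$, its label satisfies $n_k\leq(1+1/k)w_d|\Omega_{k-1}|\Lambda^{d/2}$ for large $\Lambda$.

A point has zero capacity. So the proof of Lemma \ref{stable} gives $r_k<r_{k-1}/2$ such that the simplicity of the $n_k$-th eigenvalue and the $m_k$ nodal domains persist for every open set between $\Omega_k\setminus\overline{B(x_0,r_k)}$ and $\Omega_k$. The connected open set $\Omega=\bigcap_k\Omega_k\setminus\{x_0\}$ is such a set for every $k$. Hence $\limsup\mu(\phi_n)/n\geq\kappa(d)$ for $\Omega$. \qed

\section{Potentials for which Pleijel's theorem fails}\label{s7}
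\subsection{Radial potentials: proof of Theorem \ref{failure}(a)}
We use the classical threshold behavior of inverse square potentials. Let
\[
V_*(x)=-\frac{(d-1)^2}{4(1+|x|^2)}\,.
\]
If all spherical means of $f$ vanish, Hardy's inequality holds with the constant $\frac{(d-2)^2}4+d-1=\frac{d^2}4$. Hence, with $\theta=1-(d-1)^2/d^2>0$,
\begin{equation}\label{hardy}
\int|\nabla f|^2+V_*f^2\geq\theta\int|\nabla f|^2\,.
\end{equation}
So all eigenfunctions of $H_{V_*}$ with negative eigenvalue are radial. On the other hand, $(d-1)^2/4$ exceeds the Hardy constant $(d-2)^2/4$. So outside any ball there are arbitrarily many radial test functions with disjoint compact supports and negative energy. Thus $H_{V_*}$ has infinitely many negative eigenvalues. By Sturm's theorem the $n$-th eigenfunction has exactly $n$ nodal domains. This is the first example.

For the second, take $V=V_*+e(|x|)$, where $e$ is smooth and nondecreasing, $e=k$ on $[R_k,R_{k+1}-1]$ for $k\geq0$, and $R_0=0$. The radii are chosen inductively. By \eqref{hardy}, the number of eigenvalues below $k$ on the orthogonal complement of the radial functions is at most the number $C_k$ of negative eigenvalues of $-\theta\Delta-k1_{B(0,R_k)}$. This finite number does not depend on $R_{k+1}$.

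Take $R_{k+1}$ so large that the shell $\{R_k<|x|<R_{k+1}-1\}$ supports $m=k(C_k+1)$ of the above test functions. Then the $m$-th radial eigenvalue of $H_V$ is below $k$. Its eigenfunction has $m$ nodal domains, and its label is at most $m+C_k$. The ratio is at least $k/(k+1)$. In both examples $v'>0$ and $\liminf r^3v'\geq(d-1)^2/2$. \qed

\subsection{Courant-sharp eigenvalues: proof of Theorem \ref{failure}(b)}
Let $V\geq|x|^2$ be smooth and equal to $|x|^2$ outside a compact set, and let $R>0$. We construct a smooth $\widetilde V\geq V$, equal to $V$ on $B(0,R)$ and outside a compact set, together with a label $n$ and a radius $R'$, such that the following holds. For every smooth $V'\geq\widetilde V$ equal to $\widetilde V$ on $B(0,R')$, the $n$-th eigenvalue of $H_{V'}$ is Courant-sharp. This eigenvalue can be taken as large as we wish. Iterating with radii tending to infinity, as in Section \ref{s6}, then proves the theorem.

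\smallskip\noindent\emph{Step 1: a coercivity inequality.}
Let $\mathcal C$ be an open cube containing $\overline{B(0,R)}$ and the support of $V-|x|^2$, and let $\Lambda$ be large. Cut $\mathcal C$ into $m=O(\Lambda^{d/2})$ equal cubes $Q_1,\dots,Q_m$ of side $s$, where $s^2\Lambda$ is below a small dimensional constant. Let $b_i$ be the closed ball of radius $s/4$ concentric with $Q_i$. Let $\Sigma_i$ be a hemisphere of $\partial b_i$, and $\sigma_i(f)$ the mean of $f$ over $\Sigma_i$. By Poincar\'e's inequality and scaling,
\begin{equation}\label{poincare}
(\Lambda+1)\int_{Q_i}f^2\leq\frac12\int_{Q_i}|\nabla f|^2+C\sigma_i(f)^2\,.
\end{equation}

Choose $r=O(\Lambda^{-1/2})$ such that $\Lambda/2$ lies strictly between the first two Dirichlet eigenvalues of $B(0,r)$. The total volume of $m+1$ balls of radius $5r$ is bounded as $\Lambda\to\infty$. So we can place such balls $A_0,\dots,A_m$, with disjoint closures, in $\{|x|^2<\Lambda/2\}\setminus\overline{\mathcal C}$. In each $A_i$ choose two balls $B_i^\pm\Subset A_i$ of radius $2r$ with disjoint closures.

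On each $B=B_i^\pm$ put $V_1=\Lambda/2+T\beta$, where $\beta\geq0$ is smooth on $\overline B$ and vanishes exactly on the concentric closed ball of radius $r$. Then $\la_1(B;V_1)<\Lambda$. As $T\to\infty$, the Neumann eigenvalues of $-\Delta+V_1$ in $B$ converge to the Dirichlet eigenvalues of $-\Delta+\Lambda/2$ in the inner ball. Fix $T$ so large that the second Neumann eigenvalue exceeds $\Lambda$ and that $V_1>\Lambda+1$ on $\partial B$. Let $\psi_B>0$ be the Neumann ground state.

Extend $V_1$ to a smooth potential $V_1\geq V$ which equals $V$ on $B(0,R)$ and outside a compact set, and is at least $\Lambda+1$ outside $\mathcal C\cup\bigcup B_i^\pm$. Now add the contributions of the cubes $Q_i$, using \eqref{poincare}, of the balls $B_i^\pm$, and of the remaining region. We find $c,C_1>0$ such that
\begin{equation}\label{coercive}
\int|\nabla f|^2+(V_1-\la)f^2\geq c\|f\|_{H^1}^2-C_1\sum_{i=1}^m\sigma_i(f)^2
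\end{equation}
whenever $|\la-\Lambda|<c$ and $\int_Bf\psi_B=0$ for all $B=B_i^\pm$. Fix $\la\in(\Lambda,\Lambda+c)$ outside $\sigma(H_{V_1})$. The $B_i^\pm$ are rooms for $V_1$ and $\la$. Fix also $\eps>0$ with $C_1m\eps^2<c$.

\smallskip\noindent\emph{Step 2: nodal hypersurfaces with prescribed flux.}
For $1\leq i\leq m$, join $b_i$ to a slight enlargement of $A_i$ by a thin tube, and smooth the result. This gives disjoint compact domains, diffeomorphic to balls and disjoint from $\overline{A_0}$. The $i$-th domain has $\overline{A_i}$ in its interior, and its boundary $\Gamma_i$ contains $\Sigma_i$. Choose a smooth $\varphi_i>0$ on $\Gamma_i$ so close in $L^2(\Gamma_i)$ to $1_{\Sigma_i}/|\Sigma_i|$ that, by the trace inequality,
\[
\Big|\int_{\Gamma_i}\varphi_if\,dS-\sigma_i(f)\Big|\leq\frac\eps2\,\|f\|_{H^1}\,.
\]

Use normal coordinates $(y,t)$ near $\Gamma_i$. For small $\eta$, solve $(H_{V_1}-\la)u_*=0$ in the shell $|t|<\eta$ with boundary values $\varphi_i(y)t$. The function $(H_{V_1}-\la)(\varphi_it)$ is bounded independently of $\eta$. The maximum principle in a thin shell, with barrier $\eta^2-t^2$, gives $u_*-\varphi_it=O(\eta^2)$. Let $K$ be the union of the shells $|t|\leq\eta/2$. Interior estimates give $\nabla(u_*-\varphi_it)=O(\eta)$ on $K$.

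Let $u$ be any smooth function with $\|u-u_*\|_{C^1(K)}<\eta^2$. Then on $K$ we have $u=\varphi_it+O(\eta^2)$ and $\nabla u=\varphi_i\nabla t+O(\eta)$. So the zero set of $u$ in the $i$-th shell is a smooth graph $\Gamma_i'=\{t=\vartheta(y)\}$ with $\vartheta=O(\eta^2)$, on which $|\nabla u|\,dS=(\varphi_i+O(\eta))\,dy$. Integration along the normals shows that the traces of $f$ on $\Gamma_i'$ and $\Gamma_i$ differ by $O(\eta)\|f\|_{H^1}$ in $L^2(dy)$. We can therefore fix $\eta$ so small that, for all such $u$,
\begin{equation}\label{flux}
\Big|\int_{\Gamma_i'}f\,|\nabla u|\,dS-\sigma_i(f)\Big|\leq\eps\|f\|_{H^1}\qquad(f\in H^1(\R^d))\,.
\end{equation}

Each component of $\R^d\setminus K$ contains one of the $A_i$. Apply Proposition \ref{realize} to $V_1$ with $\delta=\eta^2/2$. Put $\widetilde V=V_1+P$, and let $n$ be the label of its simple eigenvalue $\la$. By Lemma \ref{stable}, there is $R'$ such that for every $V'$ as above, the $n$-th eigenvalue $\la'$ of $H_{V'}$ is simple and $|\la'-\Lambda|<c$. Moreover it has an eigenfunction $u$ which satisfies \eqref{flux} and $\pm u>0$ on $\overline{B_i^\pm}$.

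\smallskip\noindent\emph{Step 3: conclusion.}
Let $q$ be the form of $H_{V'}-\la'$, and let $Y$ be the space of $f$ in the form domain with $q(f,u_D)=0$ for every nodal domain $D$ of $u$. Since $\sum_Du_D=u$ and $q(\cdot,u)=0$, the codimension of $Y$ is at most $\mu(u)-1$. We claim that $q\geq0$ on $Y$.

The rooms lie in pairwise distinct nodal domains, because any two of them have opposite signs or are separated by some $\Gamma_i'$. Also $\int_Bu\psi_B\neq0$ for each room $B$. So, given $f\in Y$, we can subtract a combination of the $u_D$ to make $\int_Bf\psi_B=0$ for every room. By \eqref{isotropic}, the new function is still in $Y$ and has the same value of $q(f,f)$.

Sum the relations $q(f,u_D)=0$ over the nodal domains enclosed by $\Gamma_i'$. Green's formula gives $\int_{\Gamma_i'}f\,\partial_\nu u\,dS=0$. On the connected hypersurface $\Gamma_i'$, $\partial_\nu u$ equals $|\nabla u|$ up to a constant sign. Hence $|\sigma_i(f)|\leq\eps\|f\|_{H^1}$ by \eqref{flux}. As $V'\geq V_1$, \eqref{coercive} yields
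\[
q(f,f)\geq(c-C_1m\eps^2)\,\|f\|_{H^1}^2\geq0\,.
\]
This proves the claim. By the minimax principle, the number $n-1$ of eigenvalues below $\la'$ is at most $\mu(u)-1$. With Courant's theorem, $\mu(u)=n$. \qed

\begin{thebibliography}{99}

\bibitem{BeMe} P. B\'erard, D. Meyer. In\'egalit\'es isop\'erim\'etriques et applications. Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 513--541.

\bibitem{BKS} G. Berkolaiko, P. Kuchment, U. Smilansky. Critical partitions and nodal deficiency of billiard eigenfunctions. Geom. Funct. Anal. 22 (2012), 1517--1540.

\bibitem{BiSo} M. Sh. Birman, M. Z. Solomyak. Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory. Amer. Math. Soc. Transl. (2) 114 (1980).

\bibitem{Bob} V. Bobkov. On exact Pleijel's constant for some domains. Doc. Math. 23 (2018), 799--813.

\bibitem{Bo} J. Bourgain. On Pleijel's nodal domain theorem. Int. Math. Res. Not. (2015), no. 6, 1601--1612.

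\bibitem{BDPV} L. Brasco, G. De Philippis, B. Velichkov. Faber--Krahn inequalities in sharp quantitative form. Duke Math. J. 164 (2015), 1777--1831.

\bibitem{Cha} P. Charron. A Pleijel-type theorem for the quantum harmonic oscillator. J. Spectr. Theory 8 (2018), 715--732.

\bibitem{CHH} P. Charron, B. Helffer, T. Hoffmann-Ostenhof. Pleijel's theorem for Schr\"odinger operators with radial potentials. arXiv:1604.08372 (2016).

\bibitem{CL} P. Charron, C. L\'ena. Pleijel's theorem for Schr\"odinger operators. arXiv:2105.12450 (2021, revised 2025).

\bibitem{Cou} R. Courant. Ein allgemeiner Satz zur Theorie der Eigenfunktionen selbstadjungierter Differentialausdr\"ucke. Nachr. Ges. G\"ottingen (1923), 81--84.

\bibitem{CJM} G. Cox, C. K. R. T. Jones, J. L. Marzuola. Manifold decompositions and indices of Schr\"odinger operators. Indiana Univ. Math. J. 66 (2017), 1573--1602.

\bibitem{DM} G. Dal Maso, A. Malusa. Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains. Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 99--114. arXiv:funct-an/9303004.

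\bibitem{EP} A. Enciso, D. Peralta-Salas. Submanifolds that are level sets of solutions to a second-order elliptic PDE. Adv. Math. 249 (2013), 204--249.

\bibitem{FH} R. L. Frank, B. Helffer. Pleijel's theorem for a class of degenerate elliptic operators. arXiv:2606.04951 (2026).

\bibitem{HHO} B. Helffer, T. Hoffmann-Ostenhof. A review on large $k$ minimal spectral $k$-partitions and Pleijel's theorem. Contemp. Math. 640 (2015), 39--57.

\bibitem{Hon} The honeycomb conjecture for minimax spectral partitions. Preprint, arXiv:2612.25114 (2026).

\bibitem{Ka} T. Kato. Perturbation Theory for Linear Operators. Second edition, Springer (1976).

\bibitem{Lax} P. D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{Le} C. L\'ena. Pleijel's nodal domain theorem for Neumann and Robin eigenfunctions. Ann. Inst. Fourier 69 (2019), 283--301.

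\bibitem{Mal} B. Malgrange. Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. Ann. Inst. Fourier 6 (1956), 271--355.

\bibitem{Pl} \AA. Pleijel. Remarks on Courant's nodal line theorem. Comm. Pure Appl. Math. 9 (1956), 543--550.

\bibitem{Pol} I. Polterovich. Pleijel's nodal domain theorem for free membranes. Proc. Amer. Math. Soc. 137 (2009), 1021--1024.

\bibitem{Ro} C. A. Rogers. The packing of equal spheres. Proc. London Math. Soc. (3) 8 (1958), 609--620.

\bibitem{St} S. Steinerberger. A geometric uncertainty principle with an application to Pleijel's estimate. Ann. Henri Poincar\'e 15 (2014), 2299--2319.

\end{thebibliography}
\end{document}
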